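\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\Tr}{{\mathrm{Tr}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\begin{center}
\LARGE
OPTIMAL STRONG SINGULARITY INEQUALITIES\\
FOR ARBITRARY MASAS IN ${\rm II}_1$ FACTORS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
Let $A$ be any masa in a ${\rm II}_1$ factor $N$, let $\cl N(A)$ be its group of normalizing unitaries, and let $d$ denote distance in the $\|\cdot\|_2$--norm. We prove that
\[
d(w,A\cl N(A))\leq \|\E_A-\E_{wAw^*}\|_{\infty,2}\leq 2\,d(w,A\cl N(A))
\]
for all unitaries $w\in N$. For singular masas, the first inequality is the strong singularity theorem of Sinclair, Smith, White and Wiggins. In general it gives $d(w,\cl N(A))\leq\sqrt2\,\|\E_A-\E_{wAw^*}\|_{\infty,2}$, where Popa, Sinclair and Smith had the constant $90$. The constants $1$, $2$ and $\sqrt2$ are best possible for every masa. We also raise the universal strong singularity constant for singular subfactors from $1/13$ to $2/3$, and show that it cannot exceed $(3-\sqrt5)^{1/2}$.
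\end{abstract}

\section{Introduction}\label{sec1}

Strong singularity was introduced by Sinclair and Smith, \cite{SS1}, as a quantitative form of Dixmier's notion of singularity, \cite{Dix}. It is expressed through the norm
\begin{equation}\label{eq1.1}
\|\Phi\|_{\infty,2}=\sup\{\|\Phi(x)\|_2:x\in N,\ \|x\|\leq1\}
\end{equation}
on the bounded linear maps of a ${\rm II}_1$ factor $N$. Write $\E_B$ for the trace preserving conditional expectation onto a von~Neumann subalgebra $B$, and $\cl N(B)$ for the group of unitaries $u\in N$ with $uBu^*=B$. Then $B$ is \emph{singular} if $\cl N(B)\subseteq B$, and \emph{$\alpha$--strongly singular} if every unitary $w\in N$ satisfies
\begin{equation}\label{eq1.2}
\alpha\|w-\E_B(w)\|_2\leq\|\E_B-\E_{wBw^*}\|_{\infty,2}.
\end{equation}
Sinclair, Smith, White and Wiggins, \cite{SSWW}, proved that every singular maximal abelian self--adjoint subalgebra (masa) satisfies \eqref{eq1.2} with $\alpha=1$. For a general masa $A$ in a factor with separable predual, the known estimates have the form
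\begin{equation}\label{eq1.3}
C^{-1}d(w,\cl N(A))\leq\|\E_A-\E_{wAw^*}\|_{\infty,2}\leq4\,d(w,\cl N(A)),
\end{equation}
where $d$ is distance in the $\|\cdot\|_2$--norm. Popa, Sinclair and Smith obtained $C=90$ in \cite[Theorem 6.2]{PSS}, and the earlier preprint \cite{SS2} states $C=31$. Our objective is to remove the hypothesis of singularity from the inequality of \cite{SSWW} with no loss in the constant. Put $B\cl N(B)=\{bu:b\in B,\ u\in\cl N(B)\}$, a set which equals $B$ when $B$ is singular. We show that
\begin{equation}\label{eq1.4}
d(w,A\cl N(A))\leq\|\E_A-\E_{wAw^*}\|_{\infty,2}\leq2\,d(w,A\cl N(A))
\end{equation}
for every masa $A$, and deduce that $C$ and $4$ in \eqref{eq1.3} can be replaced by $\sqrt2$ and $2$. There is no masa for which any of these constants can be improved. Separability is not needed.

The constant $1$ does not survive the passage from masas to subfactors. Grossman and Wiggins, \cite{GW}, found a singular subfactor for which \eqref{eq1.2} forces $\alpha\leq(2\sqrt2-2)^{1/2}=0.910\ldots$, and they deduced from \cite{PSS} that $\alpha=1/13$ is valid for all singular subfactors. We show that the largest universally valid constant $\alpha_0$ satisfies
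\begin{equation}\label{eq1.5}
2/3\leq\alpha_0\leq(3-\sqrt5)^{1/2}=0.874\ldots,
\end{equation}
and that \eqref{eq1.2} holds for singular subfactors with $\alpha=1$ whenever its right hand side is below $2/3$. We have not determined the exact value of $\alpha_0$.

The main result is Theorem~\ref{thm:main}, which is derived from the corresponding statement for two arbitrary masas, Theorem~\ref{thm:pair}. As in \cite{PSS}, the lemmas leading to it begin with Christensen's averaging argument, \cite{Ch}, and Popa's method for intertwining masas, \cite[Theorem A.1]{Po}. Related descriptions of the bimodules over a masa are due to Chifan, \cite{Chi}, and Mukherjee, \cite{Mu}. We compute the averaged operator exactly, rather than approximating it by a projection. This reduces the problem to a continuous version of the Marcus--Ree inequality $\sum_{i,j}c_{ij}^2\leq\max_\sigma\sum_ic_{i\sigma(i)}$ for doubly stochastic matrices, \cite{MR}. For matrices that inequality follows from Birkhoff's theorem, which Alekseev and Thom, \cite{AT}, have used to estimate the distance to the normalizer for masas in matrix algebras and internal masas in their ultraproducts. On a diffuse measure space Birkhoff's theorem fails, although approximate versions are known, \cite{LN,PR}. The weighted statement that we need, Lemma~\ref{lem:auction}, is proved by adapting the auction algorithm of Bertsekas, \cite{Be}. The paper ends with the results on subfactors, Theorem~\ref{thm:sub} and Corollary~\ref{cor:sub}, which combine two averaging estimates with Jones's restrictions on the index, \cite{J}.

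\section{Main Results}\label{sec2}

Throughout, $N$ is a ${\rm II}_1$ factor with trace $\tau$, acting on $L^2(N)$ with trace vector $\hat1$ and canonical conjugation $J$. For a von~Neumann subalgebra $P$ we write $\cl U(P)$ for its unitary group and $e_P$ for the projection onto $L^2(P)$. The basic construction $\langle N,e_P\rangle=(JPJ)'$ has a faithful normal semifinite trace $\Tr_P$ with $\Tr_P(xe_Py)=\tau(xy)$ for $x,y\in N$. Our first lemma comes from \cite{Ch} and \cite[Proposition 2.4]{PSS}.

\begin{lem}\label{lem:avg}
Let $P$ and $Q$ be von~Neumann subalgebras of $N$. The weakly closed convex hull of $\{ue_Pu^*:u\in\cl U(Q)\}$ contains an element $h=h_{P,Q}$ commuting with $Q$. It satisfies $0\leq h\leq1$, $\Tr_P(h)\leq1$, and
\begin{equation}\label{eq:dens}
\Tr_P(hy)=\langle y\hat1,\hat1\rangle
\end{equation}
for all $y\in Q'\cap\langle N,e_P\rangle$ with $\Tr_P(|y|)<\infty$. Moreover,
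\begin{equation}\label{eq:avg}
\Tr_P(h^2)=\langle h\hat1,\hat1\rangle\geq1-\|(I-\E_P)\E_Q\|_{\infty,2}^2\geq1-\|\E_P-\E_Q\|_{\infty,2}^2.
\end{equation}
\end{lem}

\begin{proof}
The hull consists of positive contractions of trace at most $1$, and it is a closed convex set in $L^2(\langle N,e_P\rangle,\Tr_P)$. Its unique element $h$ of minimal norm is fixed under conjugation by $\cl U(Q)$. The normal functional $\Tr_P(\,\cdot\,y)$ takes the value $\Tr_P(e_Py)=\langle y\hat1,\hat1\rangle$ at every $ue_Pu^*$, which proves \eqref{eq:dens}. For \eqref{eq:avg}, take $y=h$ and use the identities $\langle ue_Pu^*\hat1,\hat1\rangle=1-\|u-\E_P(u)\|_2^2$ and $(I-\E_P)\E_Q=(\E_Q-\E_P)\E_Q$.
\end{proof}

For the next three lemmas we fix masas $A$ and $B$ in $N$. Let $\cl G(A,B)$ be the set of partial isometries $v\in N$ with $vAv^*\subseteq B$ and $v^*Bv\subseteq A$. We will use the following fact from \cite{K}: if $C$ is a masa in a type I von~Neumann algebra $M$ with a faithful normal finite trace, then $1$ is a sum of projections from $C$ which are abelian in $M$. The next proof is the argument of \cite[Theorem A.1]{Po}, arranged so that the partial isometry stays in a prescribed subspace.

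\begin{lem}\label{lem:piso}
If $f\in B'\cap\langle N,e_A\rangle$ is a nonzero projection of finite trace, then $fL^2(N)$ contains a nonzero element of $\cl G(A,B)$.
\end{lem}

\begin{proof}
The algebra $\langle N,e_A\rangle$ is of type I with center $JAJ$. A masa of $f\langle N,e_A\rangle f$ containing $Bf$ therefore contains a nonzero abelian projection $f_0$. This commutes with $B$, and $Bf_0\subseteq JAJf_0$. Thus $H=f_0L^2(N)$ is a $B$--$A$ bimodule, and for each self--adjoint $b\in B$ there is a self--adjoint $a_b\in A$ such that
\begin{equation}\label{eq:int}
b\xi=\xi a_b,\qquad\xi\in H.
\end{equation}
Take a nonzero $\xi\in H$, with polar decomposition $\xi=|\xi^*|v_0$. By \eqref{eq:int}, $\xi\xi^*\in L^1(N)$ commutes with $B$, so $|\xi^*|$ is affiliated with $B$. Hence $v_0$ is in the closure of $B\xi$, and so in $H$.

Let $M\supseteq A$ be the relative commutant in $N$ of the elements $a_b$. Applying \eqref{eq:int} to $v_0$ shows that $q=v_0^*v_0\in M$ and that $v_0Mv_0^*\subseteq B'\cap N=B$. Thus $q$ is abelian in $M$. If $z$ is its central support in $M$, then $Az$ is a masa in the type I algebra $Mz$, so there is a projection $p\in A$ which is abelian in $M$ and has $qp\ne0$. Then $pMp=Ap$, and $x=v_0p$ is a nonzero element of $H$ with $x^*x=pqp\in A$. The partial isometry $v$ in the polar decomposition of $x$ is in the closure of $xA$, so $v\in H$, and $v^*v\in A$. Now \eqref{eq:int} gives $v^*bv=v^*va_b\in A$ and $vAv^*\subseteq B'\cap N=B$.
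\end{proof}

Given elements $v_j\in\cl G(A,B)$, we use the notation
\[
c_j=|\E_A(v_j)|^2\in Av_j^*v_j,\qquad\theta_j(b)=v_j^*bv_j,\quad b\in B.
\]
Each $\theta_j:B\to Av_j^*v_j$ is a $*$--homomorphism, and $bv_j=v_j\theta_j(b)$. The $c_j$ play the role of the entries of a doubly substochastic matrix.

\begin{lem}\label{lem:formula}
Let $\{v_j\}$ be a maximal family of nonzero elements of $\cl G(A,B)$ for which the spaces $v_jA$ are pairwise orthogonal, and let $h=h_{A,B}$. Then
\begin{equation}\label{eq:formula}
\Tr_A(h^2)=\sum_j\tau(c_j^2),
\end{equation}
and, for positive $a\in A$ and $b\in B$,
\begin{equation}\label{eq:stoch}
\sum_j\tau(c_ja)\leq\tau(a),\qquad\sum_j\tau(c_j\theta_j(b))\leq\tau(b).
\end{equation}
\end{lem}

\begin{proof}
The projection onto the closure of $v_jA$ is $f_j=v_je_Av_j^*$, and it commutes with $B$. It maps $a^{1/2}$ to $v_j\E_A(v_j^*)a^{1/2}$ and $b^{1/2}$ to $v_j\theta_j(b^{1/2})\E_A(v_j^*)$, so \eqref{eq:stoch} is Bessel's inequality.

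Let $f=\sum_jf_j$. If $(1-f)h(1-f)$ were nonzero, it would have a nonzero spectral projection of finite trace under $1-f$, and Lemma~\ref{lem:piso} would contradict maximality. Thus $h=fhf$. Define $a_{ij}\in A$ by $e_Av_i^*hv_je_A=a_{ij}e_A$, so that $f_ihf_j=v_ia_{ij}e_Av_j^*$ and $a_{ij}v_j^*v_j=a_{ij}$. Since $h$ commutes with $B$, we have $\theta_i(b)a_{ij}=a_{ij}\theta_j(b)$ for $b\in B$. It follows that $b_0=v_ia_{ij}v_j^*$ commutes with $B$, and so lies in $B$. Then
\[
v_ia_{ij}=b_0v_j=v_j\theta_j(b_0)\in v_iA\cap v_jA,
\]
whence $f_ihf_j=0$ for $i\ne j$. For $u\in\cl U(B)$, commutativity of $A$ gives
\[
e_Av_j^*(ue_Au^*)v_je_A=\theta_j(u)\E_A(v_j^*)\E_A(v_j)\theta_j(u)^*e_A=c_je_A,
\]
and so $a_{jj}=c_j$. Hence $h=\sum_jv_jc_je_Av_j^*$, which proves \eqref{eq:formula}.
\end{proof}

The next step assembles pieces of the $v_j$ into one element of $\cl G(A,B)$. It is an approximate form of the duality theorem for weighted bipartite matchings.

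\begin{lem}\label{lem:auction}
Let $v_1,\ldots,v_n\in\cl G(A,B)$ and $\vp>0$. There exist $v\in\cl G(A,B)$ and positive elements $a\in A$ and $b\in B$ such that $c_j\leq a+\theta_j(b)$ for $1\leq j\leq n$, and
\begin{equation}\label{eq:dual}
\tau(a)+\tau(b)\leq\|\E_A(v)\|_2^2+2\vp.
\end{equation}
\end{lem}

\begin{proof}
Call a family of projections $q_j\in Av_j^*v_j$, $1\leq j\leq n$, a \emph{matching} if the $q_j$ are pairwise orthogonal and the $v_jq_jv_j^*$ are pairwise orthogonal. In this case
\begin{equation}\label{eq:match}
v=\sum_jv_jq_j\in\cl G(A,B),\qquad\|\E_A(v)\|_2^2=\sum_j\tau(c_jq_j).
\end{equation}
To a positive $b\in B$ we associate
\[
g_j=c_j-\theta_j(b)\in Av_j^*v_j,\qquad a=\max\{0,g_1,\ldots,g_n\},
\]
the maximum being taken in the abelian algebra $A$. Then $0\leq a\leq1$ and $c_j\leq a+\theta_j(b)$. We say that a matching and an element $b$ form an \emph{admissible pair} if
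\begin{itemize}
\item[(i)] $0\leq b\leq(1+\vp)\sum_jv_jq_jv_j^*$;
\item[(ii)] $g_jq_j\geq(a-\vp)q_j$ for $1\leq j\leq n$.
\end{itemize}
The zero matching and $b=0$ form such a pair.

Given an admissible pair, let $e_0$ be the support of $a(1-\sum_jq_j)$. If $\tau(e_0)\leq\vp$, then (ii) and (i) give
\[
\tau(a)\leq\sum_j\tau(aq_j)+\vp\leq\sum_j\tau(g_jq_j)+2\vp=\sum_j\tau(c_jq_j)-\tau(b)+2\vp,
\]
and \eqref{eq:dual} follows from \eqref{eq:match}.

Suppose instead that $\tau(e_0)>\vp$. There are an index $k$ and a projection $e\leq e_0$ in $A$ with $\tau(e)\geq\vp/n$ and $g_ke=ae$. As $e$ is under the support of $a$, we have $e\leq v_k^*v_k$. Put $s=v_kev_k^*\in B$, and define
\[
b'=b+\vp s,\qquad q_j'=q_j(1-\theta_j(s))+\delta_{jk}e.
\]
The $q_j'$ form a matching, because $e$ is orthogonal to every $q_j$ and
\begin{equation}\label{eq:range}
v_jq_j'v_j^*=v_jq_jv_j^*(1-s)+\delta_{jk}s.
\end{equation}
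From $g_ke\geq0$ we get $\theta_k(b)e\leq e$, that is, $bs\leq s$. Together with \eqref{eq:range}, this gives (i) for the new pair. The elements associated to $b'$ satisfy $g_j'=g_j-\vp\theta_j(s)$ and $a'\leq a$. Thus $g_j'$ agrees with $g_j$ under $q_j(1-\theta_j(s))$, while $g_k'e=(a-\vp)e$, and so (ii) also holds.

We have produced an admissible pair with $\tau(b')\geq\tau(b)+\vp^2/n$. By (i), these traces never exceed $1+\vp$, so finitely many repetitions lead to the case $\tau(e_0)\leq\vp$.
\end{proof}

These lemmas combine to give a perturbation theorem for two masas, which need be neither conjugate nor close.

\begin{thm}\label{thm:pair}
Let $A$ and $B$ be masas in a ${\rm II}_1$ factor $N$. Then
\begin{equation}\label{eq:pair}
\sup\{\|\E_A(v)\|_2^2:v\in\cl G(A,B)\}\geq1-\|(I-\E_A)\E_B\|_{\infty,2}^2.
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:auction} to finitely many members $v_1,\ldots,v_n$ of the family in Lemma~\ref{lem:formula}. By \eqref{eq:stoch},
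\[
\sum_{j=1}^n\tau(c_j^2)\leq\sum_{j=1}^n\tau\big(c_j(a+\theta_j(b))\big)\leq\tau(a)+\tau(b)\leq\|\E_A(v)\|_2^2+2\vp.
\]
By \eqref{eq:formula} the supremum is at least $\Tr_A(h^2)$, and \eqref{eq:avg} completes the proof.
\end{proof}

One further lemma supplies the upper estimates.

\begin{lem}\label{lem:upper}
If $A$ is an abelian von~Neumann subalgebra of $N$ and $w\in\cl U(N)$, then
\[
\|\E_A-\E_{wAw^*}\|_{\infty,2}\leq2\|w-\E_A(w)\|_2.
\]
\end{lem}

\begin{proof}
Put $c=\E_A(w)$, $z=w-c$ and $\rho=1-|c|^2=\E_A(z^*z)=\E_A(zz^*)$. For $x\in N$ with $\|x\|\leq1$, let $y=w^*xw$, $a=\E_A(x)$ and $b=\E_A(y)$. Then $\E_{wAw^*}(x)=wbw^*$, and orthogonality gives
\begin{equation}\label{eq:split}
\|a-wbw^*\|_2^2=\|aw-wb\|_2^2=\|(a-b)c\|_2^2+\|az-zb\|_2^2.
\end{equation}
The last term is at most $2\tau(\rho(|a|^2+|b|^2))$. Applying $\E_A$ to $xw=wy$, we find
\[
(a-b)c=\E_A(z(y-b))-\E_A((x-a)z).
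\]
Since $A$ is abelian, the Cauchy--Schwarz inequality gives
\[
|\E_A((x-a)z)|^2\leq\E_A((x-a)(x-a)^*)\,\E_A(z^*z)\leq(1-|a|^2)\rho,
\]
and likewise $|\E_A(z(y-b))|^2\leq(1-|b|^2)\rho$. Hence $\|(a-b)c\|_2^2\leq2\tau(\rho(2-|a|^2-|b|^2))$, and \eqref{eq:split} is at most $4\tau(\rho)=4\|z\|_2^2$.
\end{proof}

We can now prove the main result. Its first inequality, specialized to singular masas, is the strong singularity theorem of \cite{SSWW}.

\begin{thm}\label{thm:main}
Let $A$ be a masa in a ${\rm II}_1$ factor $N$. Then
\begin{align}
d(w,A\cl N(A))&\leq\|\E_A-\E_{wAw^*}\|_{\infty,2}\leq2\,d(w,A\cl N(A)),\label{eq:main1}\\
2^{-1/2}\,d(w,\cl N(A))&\leq\|\E_A-\E_{wAw^*}\|_{\infty,2}\leq2\,d(w,\cl N(A))\label{eq:main2}
\end{align}
for all unitaries $w\in N$. For every $A$, each of the four constants is best possible.
\end{thm}

\begin{proof}
For $u\in\cl N(A)$ we have
\begin{equation}\label{eq:dist}
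d(w,Au)^2=\|wu^*-\E_A(wu^*)\|_2^2=1-\|\E_A(wu^*)\|_2^2.
\end{equation}
If $v\in\cl G(A,wAw^*)$, then $w^*v\in\cl G(A,A)$. By \cite{Dye,JP}, every element of $\cl G(A,A)$ has the form $u^*p$ with $u\in\cl N(A)$ and $p$ a projection in $A$. Thus $v=wu^*p$ and $\|\E_A(v)\|_2\leq\|\E_A(wu^*)\|_2$. The first inequality in \eqref{eq:main1} now follows from Theorem~\ref{thm:pair} and \eqref{eq:dist}. The second is Lemma~\ref{lem:upper} applied to the unitaries $wu^*$, which all conjugate $A$ to $wAw^*$.

For $u\in\cl N(A)$, write $c=\E_A(wu^*)=u_0|c|$ with $u_0\in\cl U(A)$. Then
\[
\|w-u_0u\|_2^2=2-2\tau(|c|)\leq2-2\tau(|c|^2)=2\,d(w,Au)^2.
\]
Thus $d(w,A\cl N(A))\leq d(w,\cl N(A))\leq\sqrt2\,d(w,A\cl N(A))$, and \eqref{eq:main2} follows from \eqref{eq:main1}.

To see that the lower bounds are optimal, take any nonzero projection $e\in A$ and matrix units $\{e_{ij}\}_{i,j=1}^n$ in $N$ with $e_{ii}\in A$ and $\sum_ie_{ii}=e$. With $\omega$ a primitive $n$-th root of unity, define the unitary
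\[
w=1-e+n^{-1/2}\sum_{i,j=1}^n\omega^{ij}e_{ij}.
\]
The masas $A$ and $wAw^*$ contain $e$ and agree under $1-e$, so $\E_A-\E_{wAw^*}$ takes the same value at $x$ as at $exe$. A difference of two projections on $L^2(N)$ is a contraction, and therefore $\|\E_A-\E_{wAw^*}\|_{\infty,2}^2\leq\tau(e)$. Now let $u\in\cl N(A)$. The projections $e_{ii}ue_{jj}u^*$ and $e_{ii}u(1-e)u^*$ lie in $A$ and have sum $e$. Each such projection $q$ satisfies $\|qwu^*q\|\leq n^{-1/2}$, because $\|e_{ii}we_{jj}\|=n^{-1/2}$ and $e_{ii}w(1-e)=0$. Hence $\|e\E_A(wu^*)\|\leq n^{-1/2}$, and so
\[
d(w,A\cl N(A))^2\geq(1-n^{-1})\tau(e),\qquad d(w,\cl N(A))^2\geq2(1-n^{-1/2})\tau(e).
\]
Letting $n\to\infty$ shows that neither lower bound can be improved, even for unitaries arbitrarily close to $1$ in the $\|\cdot\|_2$--norm.

For the upper bounds, take $e=1$, $n=2$ and $w=(\cos t)1+(\sin t)(e_{12}-e_{21})$ with $t>0$ small. The unitary $s=e_{11}-e_{22}\in A$ has $\E_A(wsw^*)=(\cos2t)s$, so $\|\E_A-\E_{wAw^*}\|_{\infty,2}\geq\sin2t$. Both distances are at most $\|w-1\|_2\leq t$, and we let $t\to0$.
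\end{proof}

We now turn to subfactors. For the next two lemmas, $P$ is an irreducible subfactor of $N$ (that is, $P'\cap N=\mathbb C1$), $w\in\cl U(N)$ and $Q=wPw^*$. Singular subfactors are irreducible, since the unitaries in $P'\cap N$ normalize $P$. The algebra $\cl C=Q'\cap\langle N,e_P\rangle=(Q\cup JPJ)'$ satisfies $J\cl CJ=P'\cap\langle N,e_Q\rangle$. For a projection $f\in\cl C$, the numbers
\[
r(f)=\Tr_P(f),\qquad l(f)=\Tr_Q(JfJ)
\]
are the right and left dimensions of the $Q$--$P$ bimodule $fL^2(N)$. Exchanging $P$ with $Q$ and conjugating by $J$ exchanges $r$ with $l$, and this is what we mean by symmetry below. Let $\varphi=(1+\sqrt5)/2$. Part (i) of the following lemma is known from the work of Smith, White and Wiggins, \cite{SWW}, and we include the proof because it is needed for (iii).

\begin{lem}\label{lem:dim}
Let $f\in\cl C$ be a nonzero projection, and put $r=r(f)$, $l=l(f)$.
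\begin{itemize}
\item[\rm(i)] $r\geq1$ and $l\geq1$.
\item[\rm(ii)] If $lr<\varphi^2$, then $lr\in\{1,2\}$. If $lr=1$, then $f=ve_Pv^*$ for a unitary $v\in N$ with $vPv^*=Q$.
\item[\rm(iii)] If $P$ is singular, then $lr\ne2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $r<\infty$, and let $n=\lceil r\rceil$. As in \cite{PP}, the right $P$--module $fL^2(N)$ has a basis $\eta_1,\ldots,\eta_n$ with $\E_P(\eta_i^*\eta_j)=\delta_{ij}p_i$, where the $p_i$ are projections, $p_i=1$ for $i<n$, and $\sum_i\tau(p_i)=r$. For $x\in N$ we have $\Tr_P(fx)=\sum_i\langle x\eta_i,\eta_i\rangle$. This functional is invariant under conjugation by $\cl U(Q)$, so its density $\sum_i\eta_i\eta_i^*\in L^1(N)$ commutes with $Q$ and must equal $r1$. Hence each $\eta_i$ is in $N$, and $f=\sum_i\eta_ie_P\eta_i^*$. If $r\leq1$, then $\eta_1\eta_1^*=r1$, so $\eta_1^*\eta_1=r1$ and $p_1=r1$. This forces $r=1$, with $\eta_1$ unitary. Thus $r\geq1$ and $p_1=1$ in all cases, and $l\geq1$ by symmetry.

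(ii) The subfactor $Qf$ of the ${\rm II}_1$ factor $M=f\langle N,e_P\rangle f$ has index $lr$, and the only index values below $\varphi^2=4\cos^2(\pi/5)$ are $1$ and $2$, \cite{J}. If $lr=1$, then $r=1$ and $f=ve_Pv^*$ with $v=\eta_1$ unitary. As $v^*Qv$ commutes with $e_P$, it lies in $P$, and the equality $Qf=M=vPe_Pv^*$ gives $v^*Qv=P$.

(iii) Suppose that $lr=2$. By Goldman's theorem, \cite{Go}, $M=Qf+Qz$, where $z\in\cl U(M)$ satisfies $zx=\psi(x)z$, $x\in Q$, for an outer automorphism $\psi$ of $Q$. The algebra $M$ is spanned by the operators $\eta e_P\zeta^*$ with $\eta,\zeta\in H_0=N\cap fL^2(N)$. Hence the formula $\tau(\Lambda(y)x)=\Tr_P(yx)$, $x\in N$, defines a $Q$--bimodule map $\Lambda:M\to N$, with $\Lambda(\eta e_P\zeta^*)=\eta\zeta^*$ and $\Lambda(f)=r1$. Now $\Lambda(z)x=\psi(x)\Lambda(z)$ for $x\in Q$. If $\Lambda(z)\ne0$, irreducibility makes it a multiple of a unitary implementing $\psi$, contrary to the singularity of $Q$. So $\Lambda(M)\subseteq Q$, that is, $H_0H_0^*\subseteq Q$.

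By symmetry, the proof of (i) provides a basis $\zeta_1,\ldots,\zeta_m\in H_0$ for the left $Q$--module $fL^2(N)$ with $\E_Q(\zeta_1\zeta_j^*)=\delta_{1j}1$. Since $\zeta_1\zeta_j^*\in Q$, we see that $\zeta_1$ is unitary and that $\zeta_j=0$ for $j>1$. Thus $l=1$. By symmetry $r=1$, a contradiction.
\end{proof}

The first estimate in the next lemma comes from testing $\E_P-\E_Q$ on the unitaries of $P$ or of $Q$, as in \cite[Theorem 3.1]{GW}. The second tests it on products of such unitaries, and is useful for bimodules of small dimension.

\begin{lem}\label{lem:two}
Suppose that $\delta=\|\E_P-\E_Q\|_{\infty,2}<2^{-1/2}$. There is a projection $f\in\cl C$ such that $t=\|f\hat1\|_2^2>1/2$, the number $D=(l(f)r(f))^{1/2}$ is finite, and
\begin{align}
\delta^2&\geq F(t,D):=1-t^2/D-(1-t)^2,\label{eq:F}\\
\delta^2&\geq G(t,D):=2(t^2/D)(1-t/D).\label{eq:G}
\end{align}
\end{lem}

\begin{proof}
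Let $h=h_{P,Q}$ and $k=Jh_{Q,P}J$, both in $\cl C$. By Lemma~\ref{lem:dim}(i), a corner of $\cl C$ of finite trace is finite dimensional. Thus $h=\sum_is_if_i$, where $s_i>0$ and the $f_i$ are orthogonal minimal projections of $\cl C$ with $r(f_i)<\infty$. By \eqref{eq:dens}, $t_i=\|f_i\hat1\|_2^2$ equals $s_ir(f_i)$. Since $\sum_it_i\leq1$, \eqref{eq:avg} gives
\[
1/2<1-\delta^2\leq\sum_it_i^2/r(f_i)\leq\max_it_i.
\]
So one of the $f_i$, which we call $f$, has $t=\|f\hat1\|_2^2>1/2$. With $r=r(f)$,
\begin{equation}\label{eq:right}
hf=(t/r)f,\qquad1-\delta^2\leq t^2/r+(1-t)^2.
\end{equation}
By symmetry there is a minimal projection $f'\in\cl C$, with $t'=\|f'\hat1\|_2^2>1/2$ and $l=l(f')<\infty$, for which
\begin{equation}\label{eq:left}
kf'=(t'/l)f',\qquad1-\delta^2\leq t'^2/l+(1-t')^2.
\end{equation}
As $t+t'>1$, these two minimal projections are not orthogonal, and so they lie in one type I factor summand $\cl Cz$ of $\cl C$. By \eqref{eq:dens}, both $rhz$ and $lkz$ equal the density matrix of $\langle\,\cdot\,\hat1,\hat1\rangle$ for the standard trace on $\cl Cz$. This matrix has trace at most $1$, so at most one of its eigenvalues, counted with multiplicity, exceeds $1/2$. Hence $f=f'$ and $t=t'$. Since $\max\{l,r\}\geq D$, we obtain \eqref{eq:F} from \eqref{eq:right} and \eqref{eq:left}.

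For $u\in\cl U(Q)$ and $v\in\cl U(P)$, consider the projections $X=u^*e_Pu$ and $Y=Jve_Qv^*J$. Then
\begin{align*}
\delta^2&\geq\|\E_P(uv)-\E_Q(uv)\|_2^2=\|u^*\E_P(u)-\E_Q(v)v^*\|_2^2=\|X\hat1-Y\hat1\|_2^2\\
&=\langle X\hat1,\hat1\rangle+\langle Y\hat1,\hat1\rangle-2\,{\rm Re}\,\langle X\hat1,Y\hat1\rangle.
\end{align*}
The last expression is affine and weakly continuous in each of $X$ and $Y$, so we may replace $X$ by $h$ and then $Y$ by $k$. Both commute with $f$, and so the resulting expression is a sum of contributions from $f\hat1$ and $\xi=(1-f)\hat1$. The contribution of $\xi$ is at least $\|(h-k)\xi\|_2^2\geq0$, because $h\geq h^2$ and $k\geq k^2$. Therefore
\[
\delta^2\geq t\Big(\frac tr+\frac tl-\frac{2t^2}{lr}\Big),
\]
and \eqref{eq:G} follows from $1/r+1/l\geq2/D$.
\end{proof}

\begin{thm}\label{thm:sub}
Let $P$ be an irreducible subfactor of a ${\rm II}_1$ factor $N$, let $w\in\cl U(N)$, and put $\delta=\|\E_P-\E_{wPw^*}\|_{\infty,2}$ and $\beta=d(w,P\cl N(P))$. Suppose either that $\delta^2<\sqrt2-1$, or that $P$ is singular and $\delta<2/3$. Then
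\begin{equation}\label{eq:sub}
\beta^2\leq2\beta^2(1-\beta^2)\leq\delta^2.
\end{equation}
\end{thm}

\begin{proof}
Take $f$, $t$ and $D$ from Lemma~\ref{lem:two}. We claim that $D=1$. If not, then Lemma~\ref{lem:dim} gives $D\geq D_0$, where $D_0=\sqrt2$ under the first hypothesis and $D_0=\varphi$ under the second. If $D\geq2t$, then $\delta^2\geq F(t,D)\geq3t/2-t^2\geq1/2$, which is excluded. For $D\leq2t$ both $F$ and $G$ increase with $D$, so
\begin{equation}\label{eq:max}
\delta^2\geq\max\{F(t,D_0),G(t,D_0)\}.
\end{equation}
As functions of $t$, $F(t,D_0)$ is concave on $[1/2,1]$ and $G(t,D_0)$ is concave on $[0.9,1]$. We use the former on $[1/2,t_0]$ and the latter on $[t_0,1]$. The choice of $t_0$ and lower bounds for the endpoint values are as follows.
\[
\begin{array}{c|c|cccc}
D_0&t_0&F(1/2,D_0)&F(t_0,D_0)&G(t_0,D_0)&G(1,D_0)\\ \hline
\sqrt2&0.90&0.573&0.417&0.416&\sqrt2-1\\
\varphi&0.94&0.595&0.450&0.457&0.472
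\end{array}
\]
Thus \eqref{eq:max} gives $\delta^2\geq\sqrt2-1$ in the first case and $\delta^2>4/9$ in the second. This contradiction proves the claim.

By Lemma~\ref{lem:dim}(ii), $f=ve_Pv^*$ for a unitary $v$ with $u=v^*w\in\cl N(P)$. Then $t=\|\E_P(v)\|_2^2=\|\E_P(wu^*)\|_2^2$, so $\beta^2\leq d(w,Pu)^2=1-t<1/2$. Also $\delta^2\geq F(t,1)=2t(1-t)$. On $[0,1/2]$ the function $2x(1-x)$ is increasing and dominates $x$, and \eqref{eq:sub} follows.
\end{proof}

Since $\beta\leq1$, the theorem shows that $\delta\geq(\sqrt2-1)^{1/2}\beta$ for every irreducible subfactor and every unitary. We end with the singular case, which is \eqref{eq1.5}.

\begin{cor}\label{cor:sub}
Every singular subfactor of a ${\rm II}_1$ factor is $2/3$--strongly singular. The hyperfinite ${\rm II}_1$ factor has a singular subfactor which is not $\alpha$--strongly singular for any $\alpha>(3-\sqrt5)^{1/2}$.
\end{cor}

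\begin{proof}
For singular $P$ we have $\beta=\|w-\E_P(w)\|_2\leq1$, and Theorem~\ref{thm:sub} gives $\delta\geq\min\{\beta,2/3\}\geq2\beta/3$.

For the example, take hyperfinite ${\rm II}_1$ factors $K\subseteq P$ of index $\varphi^2$, \cite{J}, and let $N=\langle P,e\rangle$ be the basic construction. The Jones projection $e$ has $\E_P(e)=\lambda1$, where $\lambda=\varphi^{-2}$. As $[N:P]=\varphi^2<4$, the subfactor $P$ is irreducible. If $u\in\cl N(P)$ were not in $P$, then $u^*\E_P(u)\in P'\cap N$ would force $\E_P(u)=0$. Then $1-e_P-ue_Pu^*$ would be a projection in $P'\cap\langle N,e_P\rangle$ of trace $\varphi^2-2\in(0,1)$, contradicting Lemma~\ref{lem:dim}(i). So $P$ is singular.

Let $w=1-2e$ and $Q=wPw^*$, so that $\|w-\E_P(w)\|_2^2=4\lambda(1-\lambda)$. For $x\in P$, the relation $exe=\E_K(x)e$ gives
\[
\E_P(wxw^*)=\E_K(x)+(1-4\lambda)(x-\E_K(x)).
\]
Hence $\|(1-e_P)e_Q\|^2\leq1-(1-4\lambda)^2=8\lambda(1-2\lambda)$. The same bound holds for $\|(1-e_Q)e_P\|^2$, because conjugation by $w$ exchanges $P$ and $Q$. The larger of these two norms equals $\|e_P-e_Q\|$, which dominates $\|\E_P-\E_Q\|_{\infty,2}$. Thus \eqref{eq1.2} can hold for $P$ only if
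\[
\alpha^2\leq\frac{2(1-2\lambda)}{1-\lambda}=3-\sqrt5.\qedhere
\]
\end{proof}

\end{document}
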